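\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{hyp}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Oe}{\mathcal{O}_\epsilon}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pot}{\mathrm{pot}}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Homogenization of quasistatic droplets]{A short proof of homogenization for quasistatic droplets in randomly perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guillen and Kim that the Hele-Shaw problem in a randomly perforated domain homogenizes, together with its free boundary. A weighted time integral of the solution solves an ordinary obstacle problem, and it is convex in the parameter $e^{-t}$. One energy iteration gives the uniform convergence of these integrals and controls their supports. Convexity then transfers the convergence to the solutions. No Harnack inequality, H\"older estimate or quadratic barrier in the perforated domain is needed.
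\end{abstract}

\keywords{Hele-Shaw, perforated domain, stochastic homogenization, obstacle problem, energy method}
\subjclass[2020]{35B27, 35R35, 76D27}
\maketitle

\section{Introduction}

Let $\Oo\subset\R^d$, $d\geq2$, be a stationary ergodic perforated domain and let $\Oe=\e\Oo$. This note concerns nonnegative, compactly supported solutions of
\begin{equation}\label{HSe}
\left\{\begin{array}{rll}
-\Delta u^\e&=1&\text{in }\{u^\e>0\},\\
\partial_nu^\e&=0&\text{on }\partial\Oe,\\
u^\e_t&=|\nabla u^\e|^2&\text{on }\partial\{u^\e>0\}\setminus\partial\Oe.
\end{array}\right.
\end{equation}
Guillen and Kim \cite{GK} showed that, almost surely, $u^\e$ and its free boundary converge as $\e\to0$ to the solution and the free boundary of
\begin{equation}\label{HS}
\left\{\begin{array}{rll}
-\dive(A\nabla u)&=\mu&\text{in }\{u>0\},\\
\mu u_t&=A\nabla u\cdot\nabla u&\text{on }\partial\{u>0\},
\end{array}\right.
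\end{equation}
where $\mu$ is the volume fraction of $\Oo$ and $A$ is its effective diffusivity. Our purpose is to prove this result (Theorem \ref{thm:main}) by simpler means.

\subsection{Motivation}
Problem \eqref{HSe} models a droplet spreading among obstacles. Linear homogenization gives convergence in $L^2$, which does not see long thin fingers of the wet region. In \cite{GK} fingers are excluded by showing that the time integral of $u^\e$ grows quadratically away from the free boundary. This is done with a substitute for the paraboloid that respects the Neumann condition, and the construction of this barrier rests on a Harnack inequality in $\Oe$. We show that the whole chain can be replaced by one consequence of Nash's inequality.

\subsection{Background and contributions}

\emph{Hele-Shaw flow and obstacle problems.} Integration in time turns Hele-Shaw flow into an obstacle problem, as observed by Elliott and Janovsk\'y \cite{EJ}. Kim and Mellet \cite{KM} extended this to the viscosity solutions of \cite{K03} by integrating barriers in time, and Section \ref{sec:visc} uses their idea. In the presence of a source the integral solves a problem with memory. The exponential weight that removes the memory is taken from the work of Mellet, Perthame and Quir\'os \cite{MPQ} on tumor growth, which also uses the monotonicity of the pressure in time. The description of the solution as a least supersolution is classical, see for instance \cite{GS}.

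\medskip
\emph{Homogenization of free boundaries.} For uniformly elliptic coefficients, Rodrigues \cite{Ro} proved convergence of coincidence sets in the Stefan problem, and \cite{KM} treats Hele-Shaw flow. Blank and Hao \cite{BH} obtained quadratic growth for measurable coefficients from the Harnack inequality and a chain of balls. Aleksanyan and Kuusi \cite{AK} developed a quantitative theory, which uses these estimates and De Giorgi--Nash--Moser theory. For perforated domains we know of no proof other than that of \cite{GK}.

\medskip
\emph{Linear theory.} The Neumann problem in random domains was homogenized by Zhikov \cite{Zh}, see also \cite[Chapter 8]{JKO}. We include a proof by Tartar's method of oscillating test functions. Our extension operator uses the familiar device of subtracting local averages; compare \cite{ACDP,GK}.

\medskip
\emph{Contributions of this work.} The simplification comes from three observations.
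\begin{enumerate}
\item A solution of the obstacle problem which is small in $L^2$ on a ball away from the source vanishes on the half ball. This is proved by the iteration of De Giorgi \cite{DG}, at the same time as the local maximum estimate (Lemma \ref{lem:key}). The use of local energies to produce dead cores goes back to Antontsev \cite{An} and D\'iaz and V\'eron \cite{DV}.
\item Since the limit is continuous, the local maximum estimate already upgrades $L^2$ convergence to uniform convergence. Equicontinuity is not needed.
\item By convexity, $u^\e$ lies between two difference quotients of solutions of the obstacle problem. Its convergence therefore needs no half-relaxed limits and no comparison principle for viscosity solutions.
\end{enumerate}
No result of \cite{GK} is used. We do not reprove the Harnack inequality or the Green's function bounds obtained there, which are of independent interest.

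\subsection{Outline of the paper}
Section \ref{sec:setup} contains the definitions and the main results. The elliptic estimate is proved in Section \ref{sec:ell}. The obstacle problem is solved in Section \ref{sec:obs} and homogenized in Section \ref{sec:conv}, and Section \ref{sec:hom} proves the main results. Section \ref{sec:visc} checks that our solutions are the viscosity solutions considered in \cite{GK}.

\section{Droplets in stationary ergodic domains}\label{sec:setup}

\subsection{Random perforated domains}
Let $(T_x)_{x\in\R^d}$ be a measurable, measure preserving, ergodic action on a probability space $(\Omega,\mathcal F,\mathbb P)$. Recall that an open set $P$ is \emph{minimally smooth} with constants $(\delta_0,N,M)$ if there are countably many open sets $U_i$ with the following properties. No point lies in more than $N$ of them, every ball of radius $\delta_0$ centered on $\partial P$ lies in one of them, and in each $U_i$ the set $P$ is the region above an $M$-Lipschitz graph in suitable coordinates.

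\begin{hyp}\label{h1}
There is $O\in\mathcal F$ such that $\Oo(\omega)=\{x: T_x\omega\in O\}$.
\end{hyp}

\begin{hyp}\label{h2}
There are constants $d_0,\delta_0,N,M$ such that, almost surely, $\Oo$ is a domain of the form $\R^d\setminus\bigcup_k\overline{P_k}$. The sets $P_k$ are minimally smooth with constants $(\delta_0,N,M)$, have diameter at most $d_0^{-1}$, and are at distance at least $d_0$ from each other.
\end{hyp}

These are the assumptions of \cite{GK}. Domains are connected, and this cannot be dropped: \eqref{HSe} has no solution in a wet cavity enclosed by a perforation.

Let $L^2_\pot$ be the space of $\Psi\in L^2(\Omega;\R^d)$ with mean zero whose realizations $x\mapsto\Psi(T_x\omega)$ are almost surely gradients. The constant $\mu$ and the symmetric matrix $A$ are given by
\begin{equation}\label{defA}
\mu=\mathbb P(O),\qquad A\xi\cdot\xi=\inf_{\Psi\in L^2_\pot}\E\big[\I_O|\xi+\Psi|^2\big].
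\end{equation}
Both are positive by Lemma \ref{lem:corr}. Thus a linear change of variables turns \eqref{HS} into \eqref{HSe} with $\Oe=\R^d$. In this way every definition and result for fixed $\e$ applies to \eqref{HS}, for which we use the same symbols without the index $\e$.

Given an open set $U\subset\R^d$, we write $-\Delta_\e v=f$ in $U$ if
\[
\int_{\Oe}\nabla v\cdot\nabla\phi=\int_{\Oe}f\phi
\]
for all $\phi\in H^1(\Oe)$ that vanish outside a compact subset of $U$. This includes the Neumann condition. Inequalities are defined by taking $\phi\geq0$. When $U=\R^d$, $v\in H^1(\Oe)$ and $f$ is bounded, every $\phi$ in $X:=H^1(\Oe)\cap L^1(\Oe)$ is admissible. We also write $\chi_\e=\I_{\Oe}$ and $\mathcal B^\e_r(x)=B_r(x)\cap\Oe$.

Besides textbook facts on Sobolev spaces and the Laplacian, we use the following results.
\begin{itemize}
\item \emph{Ergodic theorem} \cite[Chapter 7]{JKO}. If $F\in L^p(\Omega)$, $1\le p<\infty$, then almost surely $F(T_{x/\e}\omega)\rightharpoonup\E F$ in $L^p_\loc(\R^d)$.
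\item \emph{Weyl decomposition} \cite[Chapter 7]{JKO}. A field in $L^2(\Omega;\R^d)$ orthogonal to $L^2_\pot$ has divergence free realizations almost surely.
\item \emph{Stein's theorem} \cite[Chapter VI, Theorem 5]{St}. A minimally smooth domain has a linear extension operator to $\R^d$ which is bounded in $L^1$, in $L^2$ and in $H^1$.
\item \emph{Nash's inequality} \cite{Na}. In $\R^d$ one has $\|v\|_2^{1+2/d}\leq C\|\nabla v\|_2\|v\|_1^{2/d}$.
\end{itemize}

\subsection{Solutions of the free boundary problem}
The initial phase is $D_0^\e=D_0\cap\Oe$, where $D_0$ is a nonempty bounded open set with Lipschitz boundary. This covers the $C^1$ sets and the sets star shaped with respect to a ball considered in \cite{GK}; for rougher sets see Remark \ref{rem:rough}. The initial profile $u_0^\e$ is the element of
\[
V=\{v\in H^1(\Oe): v=0\text{ a.e. outside }D_0\}
\]
such that $\int\nabla u_0^\e\cdot\nabla\phi=\int\phi$ for all $\phi\in V$.

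\begin{DEF}\label{def:sol}
For $t\geq0$, let $w^\e(t)=w^\e(\cdot,t)$ be the function $w\in X$ which, for some measurable $\rho$, solves the obstacle problem
\begin{equation}\label{obs}
-\Delta_\e w=\I_{D_0}-e^{-t}\rho\ \text{ in }\R^d,\qquad w\geq0,\qquad \I_{\{w>0\}}\leq\rho\leq1.
\end{equation}
The \emph{solution} of \eqref{HSe} is $u^\e(t)=e^t\partial_t^-w^\e(t)$ for $t>0$, with $u^\e(0)=u_0^\e$. Here $\partial_t^-$ is the left derivative.
\end{DEF}

Section \ref{sec:obs} shows that this makes sense. The theorem of \cite{GK} is phrased for viscosity solutions. Since their uniqueness in Lipschitz domains is left open there, it is proved for the one obtained by differentiating an obstacle problem with memory \cite[Sections 2.2 and 6.2]{GK}. Proposition \ref{prop:same} shows that this function is our $u^\e$, and Proposition \ref{prop:visc} shows directly that it is a viscosity solution. The same holds for $u$.

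We put $D^\e_t=\{u^\e(t)>0\}$ and $\Gamma_t^\e=\Oe\cap\partial D_t^\e$. The space-time free boundary $\Gamma^\e$ is the boundary of $\{u^\e>0\}$ relative to $\Oe\times[0,\infty)$. The lower and upper semicontinuous envelopes of $u$ in $(x,t)$ are $\underline u$ and $\overline u$, and $d_H$ is the Hausdorff distance.

\begin{DEF}
A time $t\geq0$ is \emph{regular} if $m(s):=\int u(x,s)\,dx$ is continuous at $t$, and $|B\setminus D_t|>0$ for every open ball $B\not\subset D_t$.
\end{DEF}

All but countably many times are regular, and all are regular if $u$ is continuous (Lemma \ref{lem:reg}).

\subsection{Main results}

\begin{thm}\label{thm:main}
Let Assumptions \ref{h1} and \ref{h2} hold, and let $u^\e$ and $u$ be the solutions of \eqref{HSe} and \eqref{HS} with initial phases $D_0^\e$ and $D_0$. Almost surely, the following holds for every $T>0$ as $\e\to0$.
\begin{enumerate}
\item The free boundaries converge: $d_H(\Gamma^\e\cap\{t\leq T\},\Gamma\cap\{t\leq T\})\to0$. Moreover, $d_H(D_t^\e,D_t)\to0$ uniformly on $[0,T]$, and $d_H(\Gamma_t^\e,\Gamma_t)\to0$ uniformly on compact sets of regular times.
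\item For $1\leq p<\infty$ we have $\|u^\e-u\|_{L^p(\Oe\times(0,T))}\to0$. Moreover, $\|u^\e(t)-u(t)\|_{L^p(\Oe)}\to0$ uniformly on compact sets of regular times.
\item If $(x_\e,t_\e)\in\Oe\times[0,\infty)$ converges to $(x,t)$, then
\[
\underline u(x,t)\leq\liminf u^\e(x_\e,t_\e)\leq\limsup u^\e(x_\e,t_\e)\leq\overline u(x,t).
\]
\item If $u$ is continuous, then $\|u^\e-u\|_{L^\infty(\Oe\times[0,T])}\to0$.
\end{enumerate}
\end{thm}

Parts (2)--(4) follow from a sharper statement: the convergence is always uniform up to a small shift in time.

\begin{thm}\label{thm:shift}
Under the same assumptions, almost surely, for all $T,\delta>0$ and all sufficiently small $\e$,
\begin{equation}\label{shift}
u(x,(t-\delta)_+)-\delta\leq u^\e(x,t)\leq u(x,t+\delta)+\delta\qquad\text{in }\Oe\times[0,T].
\end{equation}
\end{thm}

\begin{rem}
Regular times do not appear in the wording of (1) and (2) in \cite{GK}. What is derived there under these headings is the Hausdorff convergence of $D_t^\e$ for each $t$ and the $L^p$ convergence in space-time \cite[Sections 5 and 6.2]{GK}. Theorem \ref{thm:main} gives both, and the convergence of $\Gamma^\e$, with no exceptional times. For the slices $\Gamma_t^\e$ and $u^\e(t)$ we claim convergence only at regular times. Some restriction of this kind is necessary in a statement about viscosity solutions: when two fronts collide, neither $\Gamma_t$ nor the $L^p$ class of $u(t)$ is determined by the data (Example \ref{ex}).
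\end{rem}

\begin{rem}\label{rem:rough}
The regularity of $\partial D_0$ is used only at $t=0$. For an arbitrary bounded open set $D_0$ the same proofs give the conclusions at positive times.
\end{rem}

\subsection{Strategy}
With $\rho=\I_{\{u^\e>0\}}$, problem \eqref{HSe} formally reads $\rho_t-\Delta_\e u^\e=\rho$, that is,
\[
\partial_t(e^{-t}\rho)=\Delta_\e(e^{-t}u^\e).
\]
So $w^\e=\int_0^te^{-s}u^\e\,ds$ should solve \eqref{obs}, in which time is only a parameter. This problem is uniquely solvable and stable under weak limits, so linear homogenization gives $w^\e\to w$ in $L^2$. Lemma \ref{lem:key}(a) makes the convergence uniform, and convexity gives \eqref{shift}.

Three facts then locate the free boundary. Points where $w>0$ become wet, by uniform convergence. Points away from $\{w>0\}$ stay dry, by Lemma \ref{lem:key}(b). Finally, a dry set of positive measure cannot disappear, because the functions $\rho$ converge weakly.

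\section{Elliptic estimates in $\Oe$}\label{sec:ell}

In this section $\Oo$ is a fixed domain as in Assumption \ref{h2}. Constants may depend on $\Oo$, but never on $\e$ or on the center of a ball.

\subsection{Extension and Nash's inequality}
Let $N_k$ be the open $d_0/2$-neighborhood of $P_k$. These sets are disjoint and have diameter at most $L:=d_0+d_0^{-1}$. Intersecting the charts of $P_k$ with $N_k$ shows that $\Oo$ is minimally smooth.

Consequently there are $r_0\in(0,d_0)$ and $c>0$ such that each $y\in\Oo$ has a neighborhood $W_y$, uniformly bi-Lipschitz equivalent to the unit cube, with
\begin{equation}\label{patch}
\mathcal B^1_{2r_0}(y)\subset W_y\subset\Oo,\qquad|\mathcal B^1_{r_0}(y)|\geq c.
\end{equation}
Indeed, we take a cube if $y$ is far from $\partial\Oo$, and otherwise a set $\{|z'|_\infty<\ell,\ 0<z_d-g(z')<\ell\}$ in a boundary chart. Every ball of radius $d_0^{-1}$ meets $\Oo$, so
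\begin{equation}\label{dens}
|\mathcal B^1_L(x)|\geq c\qquad\text{for all }x\in\R^d.
\end{equation}

\begin{lem}\label{lem:conn}
For every ball $B_R(x)$ there is a connected open set $G$ with $\mathcal B^1_R(x)\subset G\subset\mathcal B^1_{R+L}(x)$.
\end{lem}

\begin{proof}
Consider the connected components of the sets $N_k$. They are disjoint and cover $\R^d\setminus\Oo$. Each of them meets $\Oo$, since its boundary lies in $\Oo$. Let $U_1$ be the union of $B_R(x)$ and the components that meet it, and let $U_2$ be the union of $\Oo$ and the other components. These two open sets are connected and cover $\R^d$. As $\R^d$ is simply connected, the Mayer--Vietoris sequence shows that $G=U_1\cap U_2=U_1\cap\Oo$ is connected.
\end{proof}

\begin{prop}\label{prop:ext}
There are linear extension operators $E_\e:H^1(\Oe)\to H^1(\R^d)$ such that
\[
\|\nabla E_\e v\|_{L^2(\R^d)}\leq C\|\nabla v\|_{L^2(\Oe)},\qquad\|E_\e v\|_{L^p(\R^d)}\leq C\|v\|_{L^p(\Oe)}\quad(p=1,2).
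\]
\end{prop}

\begin{proof}
The bounds are scale invariant, so let $\e=1$. Fix $x$, take $G$ from Lemma \ref{lem:conn} with $R=3L$, and cover $G$ by a bounded number of balls $B_{r_0}(y_i)$ with $y_i\in G$. If two of these balls share a point $y\in G$, then the corresponding sets $W_{y_i}$ both contain $\mathcal B^1_{r_0}(y)$. By \eqref{patch} and Poincar\'e's inequality on these two sets, the means of $v$ over them differ by at most $C\|\nabla v\|_{L^2(\mathcal B^1_C(x))}$. Since $G$ is connected, any two of the balls are linked by a chain of such pairs. Hence there is a number $c_x$ with
\begin{equation}\label{poinc}
\int_{\mathcal B^1_{3L}(x)}|v-c_x|^2\leq C\int_{\mathcal B^1_C(x)}|\nabla v|^2.
\end{equation}

Choose $0\leq\zeta\in C_c^\infty(B_{2L})$ with $\zeta=1$ on $B_L$, and set
\[
\Pi v=\frac{\zeta*(v\I_\Oo)}{\zeta*\I_\Oo}.
\]
The denominator is bounded below by \eqref{dens}, so $\Pi$ is bounded from $L^p(\Oo)$ to $L^p(\R^d)$. As $\Pi$ preserves constants, on $B_L(x)$ we have $|\Pi v-c_x|+|\nabla\Pi v|\leq C\|v-c_x\|_{L^2(\mathcal B^1_{3L}(x))}$. Thus $\int_{B_L(x)}|\nabla\Pi v|^2+\int_{\mathcal B^1_L(x)}|v-\Pi v|^2$ is bounded by a multiple of the right side of \eqref{poinc}. Integrating in $x$ gives
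\[
\|\nabla\Pi v\|_{L^2(\R^d)}+\|v-\Pi v\|_{H^1(\Oo)}\leq C\|\nabla v\|_{L^2(\Oo)}.
\]
We take $E_1v=\Pi v+S(v-\Pi v)$, where $S$ is Stein's operator for $\Oo$.
\end{proof}

It follows that Nash's inequality holds in $\Oe$, uniformly in $\e$. In particular, with $\gamma=2/(d+2)$,
\begin{equation}\label{nash}
\int_{\Oe}v^2\leq C\Big(\int_{\Oe}|\nabla v|^2+|v|\Big)^{1+\gamma}\qquad\text{for }v\in X.
\end{equation}
Nash's inequality also gives $\|v\|_2\leq C\|\nabla v\|_2$ on $V$. So $u_0^\e$ exists, is unique, and is bounded in $H^1(\Oe)$.

\subsection{The energy iteration}
The next lemma is the only pointwise estimate that we need uniformly in $\e$.

\begin{lem}\label{lem:key}
For $r>0$ and $\delta\in(0,1]$ there is $\kappa=\kappa(r,\delta)>0$ with the following property. Suppose that $-\Delta_\e v=f$ in $B_{2r}(x)$, with $|f|\leq1$ and $\int_{\mathcal B^\e_{2r}(x)}v_+^2\leq\kappa$. Then
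\begin{enumerate}
\item[(a)] $v\leq\delta$ in $\mathcal B^\e_r(x)$;
\item[(b)] $v\leq0$ in $\mathcal B^\e_r(x)$, provided that $f\leq-\delta$ on $\{v>0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z=(v-l)_+$ with $l\geq0$, and let $0\leq\eta\leq1$ be a Lipschitz cutoff. Testing with $\eta^2z$ gives
\[
\int|\nabla(\eta z)|^2=\int|\nabla\eta|^2z^2+f\eta^2z,
\]
all integrals being over $\Oe$. Since $|\nabla(\eta^2z)|\leq|\nabla(\eta z)|+|\nabla\eta|z$, we get
\[
\int|\nabla(\eta^2z)|^2+2\delta\eta^2z\leq\int4|\nabla\eta|^2z^2+2(f+\delta)\eta^2z.
\]
Applying \eqref{nash} to $\eta^2z$, we obtain
\begin{equation}\label{step}
\int\eta^4z^2\leq C_\delta\Big(\int|\nabla\eta|^2z^2+(f+\delta)_+\eta^2z\Big)^{1+\gamma}.
\end{equation}

Let $r_k=r(1+2^{-k})$. Put $l_k=\delta(1-2^{-k})$ in case (a) and $l_k=0$ in case (b), and set
\[
z_k=(v-l_k)_+,\qquad a_k=\int_{\mathcal B^\e_{r_k}(x)}z_k^2.
\]
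Use \eqref{step} with $z=z_{k+1}$ and with $\eta$ supported in $B_{r_k}(x)$, equal to $1$ on $B_{r_{k+1}}(x)$, and such that $|\nabla\eta|\leq2^{k+2}/r$. In case (b) the last term in \eqref{step} vanishes. In case (a) we estimate it by means of $z_{k+1}\leq2^{k+1}\delta^{-1}z_k^2$. In both cases
\[
a_{k+1}\leq C\,16^ka_k^{1+\gamma},\qquad C=C(r,\delta).
\]
If $C\kappa^\gamma\leq16^{-1/\gamma}$, induction gives $a_k\leq16^{-k/\gamma}\kappa$. Thus $a_k\to0$, which proves both claims.
\end{proof}

\section{The auxiliary obstacle problem}\label{sec:obs}

Here $\e$ is fixed, and we omit it from $w^\e$, $u^\e$ and $D_t^\e$.

\subsection{The problem at a fixed time}

\begin{prop}\label{prop:obs}
Problem \eqref{obs} has a unique solution $(w,\rho)$ for each $t\geq0$. Moreover:
\begin{enumerate}
\item[(a)] $w(t)$ is continuous in $\Oe$, nondecreasing in $t$, and convex as a function of $e^{-t}$;
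\item[(b)] if $t>0$, then $w(t)>0$ in $D_0$ and $\rho=\I_{\{w(t)>0\}}$;
\item[(c)] for $t\leq T$, $w(t)$ is bounded in $H^1(\Oe)$ and vanishes outside a fixed ball, uniformly in $\e$ and $t$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Existence.} On $X$ consider
\[
J(v)=\int\tfrac12|\nabla v|^2+e^{-t}v_+-\I_{D_0}v.
\]
We have $J(v_+)\leq J(v)$. For $v\geq0$ and $Y=\int|\nabla v|^2+v$, inequality \eqref{nash} gives $J(v)\geq\frac12e^{-T}Y-CY^{(1+\gamma)/2}$. Since $\gamma<1$, the set $\{v\geq0:J(v)\leq0\}$ is bounded in $X$, uniformly in $\e$ and $t\leq T$. The direct method gives a minimizer $w\geq0$ in this set. Differentiating $J(w+s\phi)$ at $s=0^+$, we find
\[
e^t\int\big(\I_{D_0}\phi-\nabla w\cdot\nabla\phi\big)\leq\int_{\{w>0\}}\phi+\int_{\{w=0\}}\phi_+\qquad\text{for all }\phi\in X.
\]
So the left side extends to a bounded functional on $L^1$, whose density $\rho$ satisfies $\I_{\{w>0\}}\leq\rho\leq1$. This is \eqref{obs}.

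\emph{Uniqueness and} (a). Let $(w,\rho)$ solve \eqref{obs}, and let $0\leq z\in X$ satisfy $-\Delta_\e z\geq\I_{D_0}-e^{-t}$. As $\rho=1$ on $\{w>z\}$, testing with $(w-z)_+$ gives $w\leq z$. We may take for $z$ another solution, or $w(t')$ with $t'>t$, or $\theta w(t_1)+(1-\theta)w(t_2)$ when $e^{-t}=\theta e^{-t_1}+(1-\theta)e^{-t_2}$ and $0\le\theta\le1$. This proves uniqueness, monotonicity and convexity. Since $\Delta w$ is bounded, $w$ is $C^1$ and $H^2_\loc$ in the open set $\Oe$.

(b) In $D_0$ we have $-\Delta w\geq1-e^{-t}>0$, so $w>0$ there. Almost everywhere on $\{w=0\}$ we have $\Delta w=0$, and hence $e^{-t}\rho=\I_{D_0}=0$.

(c) Let $D_0\subset B_R$. Use \eqref{step} with $z=w$, $\delta=e^{-T}$ and $\eta=\min\{1,(|x|/R-1)_+\}$, which is allowed because $\eta^2w\in X$. The last term vanishes, so $\int_{\{|x|>2R\}}w^2\leq CR^{-2(1+\gamma)}$. For large $R$ this is less than $\kappa(1,\delta)$, and Lemma \ref{lem:key}(b) gives $w=0$ outside $B_{2R+2}$.
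\end{proof}

\subsection{Dependence on time}
At $t=0$ the solution is $(0,\I_{D_0})$. For $0\leq s<t$ set
\[
q_{s,t}=\frac{w(t)-w(s)}{e^{-s}-e^{-t}}.
\]

\begin{cor}\label{cor:time}
The function $u$ is well defined, and $w(t)=\int_0^te^{-s}u(s)\,ds$. For $t>0$ we have $D_t=\{w(t)>0\}=\bigcup_{s<t}D_s$. For $0\leq s<t$,
\begin{gather}
0\leq u(s)\leq q_{s,t}\leq u(t),\label{chord}\\
-\Delta_\e\big(w(t)-w(s)\big)=e^{-s}\I_{D_s}-e^{-t}\I_{D_t}.\label{incr}
\end{gather}
In particular $-\Delta_\e q_{s,t}\leq1$, with equality on $D_s$, and $|D_t|=e^t|D_0|$.
\end{cor}

\begin{proof}
For fixed $x$, $w$ is a nonnegative convex function of $1-e^{-t}$ that vanishes at $0$. Its left derivative is $u$ and its difference quotients are the $q_{s,t}$. This gives the first two sentences, and \eqref{chord} for $s>0$. Equation \eqref{incr} follows from Proposition \ref{prop:obs}(b). Testing it with a function equal to $1$ on a large ball gives the volume of $D_t$. Finally, $q_{0,t}$ satisfies the equation of $u_0$ for all test functions in $V$. Testing with $(u_0-q_{0,t})_+\in V$ gives \eqref{chord} for $s=0$.
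\end{proof}

\begin{lem}\label{lem:init}
The function $u$ is continuous at every point of $\Oe\times\{0\}$.
\end{lem}

\begin{proof}
The function $u_0$ is continuous in $\Oe$, because Lipschitz boundary points are regular for the Dirichlet problem. As $t\downarrow0$, the functions $q_{0,t}$ decrease to some $q$. They are bounded in $H^1$, since $\int|\nabla q_{0,t}|^2\leq\int q_{0,t}$, and $|D_t\setminus D_0|\to0$. Hence $q\in V$, and $q$ satisfies the equation of $u_0$. So $q=u_0$ almost everywhere. The mean value inequality for $q_{0,t}$ shows that $q(x)$ exceeds the mean of $u_0$ over $B_r(x)$ by at most $r^2$, for small $r$. Thus $q\leq u_0$ everywhere. Now \eqref{chord} gives $u_0\leq u(s)\leq w(t)/(e^{-s}-e^{-t})$, and therefore
\[
u_0\leq\underline u(\cdot,0)\leq\overline u(\cdot,0)\leq\inf_tq_{0,t}\leq u_0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:reg}
For the solution of \eqref{HS}, the time $0$ and all but countably many other times are regular. If $u$ is continuous, every time is regular.
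\end{lem}

\begin{proof}
The time $0$ is regular by Lemma \ref{lem:init} and because $D_0$ is Lipschitz. The function $m$ is monotone, and it is continuous if $u$ is. For the second condition, use coordinates in which the operator is the Laplacian. If $|B_r(y)\setminus D_t|=0$ and $t'>t$, then $-\Delta q_{t,t'}=1$ in $B_r(y)$. By the maximum principle,
\begin{equation}\label{fill}
u(x,t')\geq q_{t,t'}(x)\geq\frac{r^2-|x-y|^2}{2d}\qquad\text{in }B_r(y).
\end{equation}
So $B_r(y)\subset D_{t'}$ for all $t'>t$, and also for $t'=t$ if $u$ is continuous. A given ball therefore violates the condition at one time at most, and at none if $u$ is continuous. It suffices to consider balls with rational center and radius.
\end{proof}

\section{Convergence of the elliptic problems}\label{sec:conv}

\subsection{The linear problem}

\begin{lem}\label{lem:corr}
We have $\mu>0$, and \eqref{defA} defines a positive definite matrix. Almost surely $\chi_\e\rightharpoonup\mu$ weakly-$*$, and for every $\xi\in\R^d$ there are functions $\phi^\e\in H^1_\loc(\R^d)$ and divergence free fields $\sigma^\e$, vanishing outside $\Oe$, such that in $L^2_\loc(\R^d)$
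\[
\sigma^\e\rightharpoonup A\xi,\qquad\phi^\e\to\xi\cdot x,\qquad\chi_\e\nabla\phi^\e-\sigma^\e\to0.
\]
\end{lem}

\begin{proof}
We have $\mu|B_L|=\E|\mathcal B^1_L(0)|>0$, and $\chi_\e\rightharpoonup\mu$ by the ergodic theorem. Let $\sigma_\xi$ be the projection of $\I_O\xi$ on the orthogonal complement of $\I_OL^2_\pot$. It is the limit in $L^2(\Omega)$ of a sequence $\I_O(\xi+\Psi_j)$ with $\Psi_j\in L^2_\pot$. So it vanishes outside $O$, and is therefore orthogonal to $L^2_\pot$. The infimum in \eqref{defA} equals $\E|\sigma_\xi|^2$, and $\E[\sigma_\xi\cdot\sigma_{\xi'}]=\E[\sigma_\xi]\cdot\xi'$. Hence $A\xi=\E\sigma_\xi$ is the mean flux, which is how $A$ is defined in \cite{GK}.

By linearity it suffices to construct $\phi^\e$ and $\sigma^\e$ for $\xi$ in a basis. Put $\sigma^\e(x)=\sigma_\xi(T_{x/\e}\omega)$. Let $\phi^\e_j$ have gradient $\xi+\Psi_j(T_{x/\e}\omega)$ and mean zero on $B_1$. By the ergodic theorem and Rellich's theorem, $\sigma^\e\rightharpoonup A\xi$ and $\phi_j^\e\to\xi\cdot x$ in $L^2_\loc$. Also, for every ball $B$,
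\[
\int_B|\chi_\e\nabla\phi^\e_j-\sigma^\e|^2\to|B|\,\E|\I_O(\xi+\Psi_j)-\sigma_\xi|^2.
\]
We take $\phi^\e=\phi^\e_{j(\e)}$ with $j(\e)\to\infty$ slowly enough.

Suppose that $A\xi\cdot\xi=0$. Then $\sigma_\xi=0$, so $\chi_\e\nabla\phi^\e\to0$. Fix $0\neq\eta\in C_c^\infty(\R^d)$ and $n\in\mathbb N$, and put $v^\e=\eta\sin(n\phi^\e)$ on $\Oe$. By Proposition \ref{prop:ext}, a subsequence of $E_\e v^\e$ converges in $L^2_\loc$ to some $v$ with $\|\nabla v\|_2\leq C\|\nabla\eta\|_2$. Passing to the weak limit in $\chi_\e E_\e v^\e=\chi_\e\eta\sin(n\phi^\e)$ gives $v=\eta\sin(n\xi\cdot x)$. The gradient bound can hold for all $n$ only if $\xi=0$.
\end{proof}

From now on we fix $\omega$ for which Assumption \ref{h2} and Lemma \ref{lem:corr} hold, and we let $\e\to0$ along an arbitrary sequence.

\begin{prop}\label{prop:lin}
Let $v^\e$ be bounded in $H^1(\Oe)$, with $-\Delta_\e v^\e=f^\e$ in $U$, $|f^\e|\leq1$, and $\chi_\e f^\e\rightharpoonup\mu f$ weakly-$*$ in $U$. Along a subsequence, $E_\e v^\e\to v$ in $L^2_\loc(\R^d)$, where $v\in H^1(\R^d)$ solves $-\dive(A\nabla v)=\mu f$ in $U$. Moreover $\sup_{K\cap\Oe}|v^\e-v|\to0$ for every compact $K\subset U$.
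\end{prop}

\begin{proof}
Write $v^\e$ for $E_\e v^\e$. The subsequence exists by Proposition \ref{prop:ext}. Let $\eta\in C_c^\infty(U)$. Testing the equation with $\eta(\phi^\e-\xi\cdot x)$ gives $\int\eta\chi_\e\nabla v^\e\cdot(\nabla\phi^\e-\xi)\to0$. Hence
\begin{align*}
\int\eta\chi_\e\nabla v^\e\cdot\xi&=\int\eta\nabla v^\e\cdot\sigma^\e+o(1)=-\int v^\e\sigma^\e\cdot\nabla\eta+o(1)\\
&\to-\int vA\xi\cdot\nabla\eta=\int\eta A\nabla v\cdot\xi.
\end{align*}
So $\chi_\e\nabla v^\e\rightharpoonup A\nabla v$ in $U$, and the equation for $v$ follows. In particular $v$ is continuous in $U$.

Given $\delta\in(0,1]$, cover $K$ by finitely many balls $B_r(x)$ such that $B_{2r}(x)\subset U$ and $|v-v(x)|\leq\delta$ on $B_{2r}(x)$. Then $(v^\e-v(x)-\delta)_+\to0$ in $L^2(B_{2r}(x))$. For small $\e$, Lemma \ref{lem:key}(a) gives $v^\e\leq v(x)+2\delta\leq v+3\delta$ in $\mathcal B^\e_r(x)$. The same argument applies to $-v^\e$.
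\end{proof}

\subsection{The obstacle problem}

\begin{thm}\label{thm:obs}
If $t_\e\to t$ in $[0,\infty)$, then
\[
\sup_{\Oe}|w^\e(t_\e)-w(t)|\to0\qquad\text{and}\qquad\I_{D^\e_{t_\e}}\rightharpoonup\mu\I_{D_t}\ \text{ weakly-}*.
\]
\end{thm}

\begin{proof}
Put $v^\e=E_\e w^\e(t_\e)$. Along a subsequence $\I_{D^\e_{t_\e}}\rightharpoonup\mu\rho$ with $0\leq\rho\leq1$. By Propositions \ref{prop:obs}(c) and \ref{prop:lin}, we may also assume that $v^\e\to v$ in $L^2_\loc$ and locally uniformly on $\Oe$, where
\[
-\mu^{-1}\dive(A\nabla v)=\I_{D_0}-e^{-t}\rho.
\]
The functions $\I_{D^\e_{t_\e}}v^\e=\chi_\e v^\e$ are nonnegative and vanish outside a fixed ball. In the limit, $\rho v=v\geq0$ and $v$ vanishes outside that ball. Thus $(v,\rho)$ solves the homogenized version of \eqref{obs}. By uniqueness $v=w(t)$ and $\rho=\I_{D_t}$, so the whole sequence converges.
\end{proof}

\section{Homogenization}\label{sec:hom}

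\subsection{Convergence of the solutions}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Let $t_j=j\delta/2$. By Theorem \ref{thm:obs}, for small $\e$ we have $|q^\e_{t_j,t_{j+1}}-q_{t_j,t_{j+1}}|\leq\delta$ in $\Oe$ for the finitely many $j$ with $t_j\leq T+\delta$. If $t\leq T$ lies in $[t_j,t_{j+1}]$, then \eqref{chord} gives
\[
u^\e(t)\leq q^\e_{t_{j+1},t_{j+2}}\leq q_{t_{j+1},t_{j+2}}+\delta\leq u(t+\delta)+\delta.
\]
If $j\geq1$, it also gives
\[
u^\e(t)\geq q^\e_{t_{j-1},t_j}\geq q_{t_{j-1},t_j}-\delta\geq u((t-\delta)_+)-\delta.
\]
For $j=0$ it remains to show that $u_0^\e\geq u_0-\delta$. Apply Proposition \ref{prop:lin} to $u_0^\e$ with $U=D_0$. Any limit vanishes almost everywhere outside $D_0$, so it lies in $H^1_0(D_0)$ and equals $u_0$. Hence $u_0^\e\to u_0$ uniformly on the compact set $\{u_0\geq\delta\}\subset D_0$. Outside this set the inequality is trivial.
\end{proof}

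\begin{proof}[Proof of Theorem \ref{thm:main}, parts (2)--(4)]
We may let $\delta=\delta_\e\to0$ in \eqref{shift}. Part (3) then follows from the definition of the envelopes. Part (4) follows from the uniform continuity of $u$ on $\R^d\times[0,T+1]$. For $t\leq T$, the functions $u$ and $u^\e$ are bounded and vanish outside a fixed ball, so \eqref{shift} yields
\[
\|u^\e(t)-u(t)\|_{L^p(\Oe)}^p\leq C\big(m(t+\delta_\e)-m((t-\delta_\e)_+)+\delta_\e\big).
\]
The right side tends to zero in $L^1(0,T)$, and uniformly on compact sets of continuity points of $m$. This is (2).
\end{proof}

\subsection{Convergence of the free boundaries}

\begin{lem}\label{lem:sets}
Let $t_\e\to t$. Each of the following holds for all sufficiently small $\e$.
\begin{enumerate}
\item[(i)] If $K\subset D_t$ is compact, then $K\cap\Oe\subset D^\e_{t_\e}$.
\item[(ii)] If $r>0$, then $D^\e_{t_\e}\subset D_t+B_{2r}$.
\item[(iii)] If $B$ is a ball with $|B\setminus D_t|>0$, then $B\cap\Oe\not\subset D^\e_{t_\e}$.
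\end{enumerate}
\end{lem}

\begin{proof}
Claims (i) and (iii) follow from the two limits in Theorem \ref{thm:obs}, except that for $t=0$ claim (i) follows from $D_0^\e\subset D^\e_{t_\e}$. For (ii) we may assume $t_\e>0$. Suppose that $x\in\Oe$ and that $B_{2r}(x)$ misses $D_t$. Then this ball misses $D_0$, and $w(t)=0$ on it. By uniform convergence, the integral of $w^\e(t_\e)^2$ over $\mathcal B^\e_{2r}(x)$ is at most $\kappa(r,e^{-t-1})$ for small $\e$, independently of $x$. Lemma \ref{lem:key}(b) gives $w^\e(x,t_\e)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
We use an elementary fact about maps from a compact set to a metric space. If $F_\e(t_\e)\to F(t)$ for all sequences $\e\to0$ and $t_\e\to t$, then $F$ is continuous and $F_\e\to F$ uniformly.

\emph{Step 1.} Every ball of radius $L\e$ meets $\Oe$. So (i) and (ii) give $d_H(D^\e_{t_\e},D_t)\to0$ whenever $t_\e\to t$. This proves the claim about $D_t^\e$, and shows that $t\mapsto\overline{D_t}$ is continuous.

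\emph{Step 2.} Suppose that $(x_\e,t_\e)\in\Gamma^\e$ converges to $(x,t)$. Then $(x,t)$ is a limit of points where $u^\e>0$, and also of points where $u^\e=0$. By (ii) $x\in\overline{D_t}$, and by (i) $x\notin D_t$. Hence $x\in\Gamma_t$ and $(x,t)\in\Gamma$. All the sets involved are uniformly bounded, and $\Gamma^\e_s\times\{s\}\subset\Gamma^\e$. So this proves one half of each of the two remaining claims.

\emph{Step 3.} Let $t_\e\to t$ with $t$ regular, and let $x\in\Gamma_t$ and $r>0$. By (i) and (iii), for small $\e$ the set $\mathcal B^\e_r(x)$ meets both $D^\e_{t_\e}$ and its complement. By Lemma \ref{lem:conn} it lies in a connected subset of $\mathcal B^\e_{r+L\e}(x)$, which must then meet $\Gamma^\e_{t_\e}$. As $\Gamma_t$ is compact, $d_H(\Gamma^\e_{t_\e},\Gamma_t)\to0$.

\emph{Step 4.} Let $(x,t)\in\Gamma$ with $t\leq T$, and let $r>0$. The set $\{u>0\}$ is relatively open by Corollary \ref{cor:time}, so $x\notin D_t$. By Step 1, $x\in\overline{D_t}$. By Corollary \ref{cor:time} and Lemma \ref{lem:reg}, there is a regular time $s\in(t-r,t]$ such that $D_s$ meets $B_r(x)$. Since $x\notin D_s$, this ball meets $\Gamma_s$. By Step 3 it meets $\Gamma^\e_s$ for small $\e$. As $\Gamma\cap\{t\leq T\}$ is compact, the proof is complete.
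\end{proof}

\section{Viscosity solutions revisited}\label{sec:visc}

It remains to match Definition \ref{def:sol} with the notions used in \cite{GK}. This involves no homogenization. We fix $\e$ and omit it as in Section \ref{sec:obs}.

\subsection{The obstacle problem with memory}
The solution studied in \cite{GK} is $\partial_t^-p$. Here $p(t)\geq0$ has compact support, is positive in $D_0$ for $t>0$, and minimizes $\int\frac12|\nabla v|^2-f(t)v$ over $0\leq v\in X$, where
\[
f(t)=\I_{D_0}-1+\int_0^t\I_{\{p(s)>0\}}\,ds.
\]
Positivity in $D_0$ expresses the initial condition and excludes $p\equiv0$.

\begin{prop}\label{prop:same}
The only such function is $p(t)=\int_0^tu(s)\,ds$. In particular $\partial_t^-p=u$.
\end{prop}

\begin{proof}
Let $p$ be a solution and put $\rho_t=\I_{\{p(t)>0\}}$. Argue as in Proposition \ref{prop:obs}, with $f_-v_+-f_+v$ in place of $e^{-t}v_+-\I_{D_0}v$. This gives $-\Delta_\e p=f\rho_t\geq f$, and shows that $p$ is nondecreasing in $t$ because $f$ is. Therefore
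\begin{equation}\label{mem}
-\Delta_\e p(t)=\I_{D_0}-\rho_t+\int_0^t\rho_s\,ds.
\end{equation}
The function $\tilde w(t)=e^{-t}p(t)+\int_0^te^{-s}p(s)\,ds$ has the same positivity set as $p(t)$, and \eqref{mem} gives $-\Delta_\e\tilde w(t)=\I_{D_0}-e^{-t}\rho_t$. So $\tilde w=w$. Solving for $p$, we find
\[
p(t)=e^tw(t)-\int_0^te^sw(s)\,ds=\int_0^tu(s)\,ds.
\]
Conversely, this function has positivity set $D_t$ and satisfies \eqref{mem}. Thus $-\Delta_\e p\geq f$ with equality on $\{p>0\}$, so it is the minimizer. Finally $u$ is left continuous in $t$, being the left derivative of a convex function.
\end{proof}

\subsection{Comparison with barriers}
As in \cite{GK}, viscosity solutions are defined by comparison with strict classical barriers. We represent a barrier by a function that is smooth across its zero level.

Let $\Sigma=(U\cap\Oe)\times(a,b)$, with $U$ bounded and open and $0\leq a<b$. Let $\partial_P\Sigma$ be the part of $\overline\Sigma$ where $t=a$ or $x\in\partial U$. A function $\varphi$ of class $C^{2,1}$ near $\overline\Sigma$ is a \emph{strict supersolution} if, for some $\theta>0$, it satisfies in $\overline\Sigma$
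\[
\begin{array}{ll}
-\Delta\varphi\geq1,\ \text{ and }\ \partial_n\varphi\geq0\text{ a.e. on }\partial\Oe,&\text{where }\varphi>-\theta,\\[2pt]
\varphi_t>|\nabla\varphi|^2&\text{where }|\varphi|<\theta.
\end{array}
\]
For a \emph{strict subsolution} the three differential inequalities are reversed. A function $u\geq0$ is a \emph{viscosity solution} if $\underline u=\overline u=u_0$ on $\Oe\times\{0\}$ and the following holds for every $\Sigma$.
\begin{itemize}
\item If $\varphi$ is a strict supersolution and $\overline u<\varphi$ on $\overline{\{u>0\}}\cap\partial_P\Sigma$, then $\overline u<\varphi$ on $\overline{\{u>0\}}\cap\Sigma$.
\item If $\varphi$ is a strict subsolution and $\varphi<\underline u$ on $\partial_P\Sigma$, then $\varphi<\underline u$ in $\Sigma$.
\end{itemize}

\begin{prop}\label{prop:visc}
The function $u$ of Definition \ref{def:sol} is a viscosity solution.
\end{prop}

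\begin{proof}
The initial condition is Lemma \ref{lem:init}. Put $\psi=\varphi-\delta$ for a supersolution and $\psi=\varphi+\delta$ for a subsolution. If $\delta\in(0,\theta)$ is small, compactness gives $u\leq\psi_+$, respectively $\psi_+\leq u$, near $\partial_P\Sigma$. It suffices to prove the same inequality in $\Sigma$. For $a\leq s<t<b$ set
\[
W=w(t)-w(s)=\int_s^te^{-\tau}u\,d\tau,\qquad\Phi=\int_s^te^{-\tau}\psi_+\,d\tau.
\]
For large $n$, let $G$ be smooth and convex with $G=0$ on $(-\infty,0]$ and $G'=1$ on $[1/n,\infty)$. With $h=G'(\psi)$ we have
\[
\Delta G(\psi)=h\Delta\psi+G''(\psi)|\nabla\psi|^2,\qquad h_t=G''(\psi)\psi_t,\qquad\partial_nG(\psi)=h\,\partial_n\psi.
\]

\emph{Supersolutions.} Here $-\Delta_\e G(\psi)\geq h-h_t$ in $U$. Multiply by $e^{-\tau}$, integrate over $(s,t)$, and let $n\to\infty$. This gives
\[
-\Delta_\e\Phi\geq e^{-s}\I_{\{\psi(s)>0\}}-e^{-t}.
\]
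Suppose that $\psi(s)>0$ on $D_s\cap U$. By \eqref{incr}, and since $\{W>\Phi\}\subset D_t$, testing with $(W-\Phi)_+$ gives $W\leq\Phi$. This test function is admissible because it vanishes near $\partial U$.

The supposition holds for $s=a$. So at any point of $D_t\cap U$ the function $\psi$ is positive at some time before $t$. It then stays positive, since $\psi_t>0$ on $\{\psi=0\}$. Hence the supposition holds for every $s$, and so does $W\leq\Phi$. Dividing by $t-s$ and letting $s\uparrow t$ gives $u\leq\psi_+$.

\emph{Subsolutions.} Let $h^*(x,\tau)=\max_{[s,\tau]}h(x,\cdot)$. Now $-\Delta_\e G(\psi)\leq h-(h_t)_+\leq h^*-h^*_t$, and the same integration gives
\[
-\Delta_\e\Phi\leq e^{-s}\I_{\{\psi(s)>0\}}-e^{-t}\I_{\{\Phi>0\}}.
\]
Suppose that $\{\psi(s)>0\}\cap U\cap\Oe\subset D_s$. Testing with $(\Phi-W)_+$ gives $\Phi\leq W$. The supposition holds for $s=a$, and the conclusion for $s=a$ shows that $w(t)>0$ wherever $\psi(t)>0$. So the supposition holds for every $s$, and as before $\psi_+\leq u$.
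\end{proof}

\begin{rem}\label{rem:rep}
By \eqref{chord} and the continuity of $q_{s,t}$, we have $\underline u=u$ and $\overline u(t)=\lim_{t'\downarrow t}u(t')$. Every function between $u$ and $\overline u$ has these same envelopes, and is therefore also a viscosity solution. Uniqueness of viscosity solutions, where it is known, holds up to this ambiguity.

Theorem \ref{thm:main} does not depend on the choice. Any representative of $u^\e$ lies between $u^\e(t)$ and $u^\e(t+\e)$, so \eqref{shift} and Lemma \ref{lem:sets} hold for it. Changing the representative of $u$ does not change $\Gamma$ or $\overline{D_t}$. At regular times it does not change $\Gamma_t$ or the $L^p$ class of $u(t)$.
\end{rem}

\begin{ex}\label{ex}
\emph{A collision.} Write \eqref{HS} in coordinates in which the operator is the Laplacian, and let $D_0=B_1\cup(B_3\setminus\overline{B_2})$. Then $w$ is radial, and the sets $Z_t=B_3\setminus D_t$ are compact and decreasing. They are connected, because $w$ is subharmonic in $B_2\setminus\overline{B_1}$. Since $|D_t|=e^t|D_0|$, they are nonempty for small $t$. If $\partial B_r\subset Z_t$, then $\nabla w=0$ on $\partial B_r$, so $|D_t\cap B_r|=e^t|B_1|$ and $e^t\leq2^d$.

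Hence there is a last time $t_*$ with $Z_{t_*}\neq\emptyset$. By continuity of $|D_t|$, the set $Z_{t_*}$ is a single sphere $\partial B_r$, with $r\leq2$. The maximum principle for $q_{s,t_*}$ and \eqref{fill} give
\[
u(x,t_*)\leq\frac{r^2-|x|^2}{2d}\ \text{ in }B_r,\qquad\overline u(x,t_*)\geq\frac{9-|x|^2}{2d}\ \text{ in }B_3.
\]
So $u$ and $\overline u$ are viscosity solutions with the same smooth initial phase. At time $t_*$ they differ on a ball and have different free boundaries, and no sequence can converge to both. See \cite{CKM} for a detailed study of the singular times of Hele-Shaw flow.
\end{ex}

\end{document}
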